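\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Lp}{\mathbb{L}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\Caps}{\mathrm{Cap}}
\newcommand{\Splits}{\mathrm{Split}}
\newcommand{\Aut}{\mathrm{Aut}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\title{Constraints on Branching Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the constraint satisfaction problems whose relations are first-order definable in the universal homogeneous semilinear order, the standard template for branching time and for tree descriptions. Every such problem with finitely many relations is in P or NP-complete. When the strict order and incomparability are among the relations, the tractable languages fall into four explicit types. A dichotomy for the first-order expansions of the branching interval algebra follows.
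\end{abstract}

\section{Introduction}

In branching time the past of a moment is a line, while its future may fork. Two moments are then equal, one precedes the other, or they belong to alternative histories. The same alternatives describe two nodes of a syntax tree. In both settings one often has only partial information about the tree and wants to know whether it is consistent. The difficulty of this question depends on the language in which the information is given.

We draw trees with the root on top. Thus $x<y$ means that $y$ is a proper ancestor of $x$, and $x\perp y$ means that $x$ and $y$ are incomparable. Fix finitely many Boolean combinations of order relations. Given a set of instances of these formulae, we ask whether some tree satisfies them all. All finite trees embed into one countable order $(\Sp;\le)$, so this is the constraint satisfaction problem (CSP) of a structure definable in $(\Sp;\le)$. Small changes in the formulae can matter.

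\medskip
\noindent{\em Example:\/} Let $R^{\uparrow}(x,y,z)$ say that $x,y,z$ lie on one branch and that $x<y$ or $x<z$. Let $R^{\downarrow}(x,y,z)$ say that they lie on one branch and that $x>y$ or $x>z$. In linear time these relations are mirror images, and each is tractable together with $<$. In branching time, together with $<$ and $\perp$, the first turns out to be tractable and the second NP-complete.
\medskip

Several parts of the picture are known. Hirsch~\cite{H} solved the case of binary relations in polynomial time; see~\cite{BKu} for the related problem of tree descriptions. Broxvall and Jonsson~\cite{BJ} classified certain languages built from disjunctions of binary relations. For relations of arbitrary arity there are dichotomies at the two extremes. Bodirsky and K\'ara~\cite{BK} treat linear time, where all variables lie on a chain. Bodirsky, Jonsson and Pham~\cite{BJP} treat phylogeny problems, where all variables are leaves. Kompatscher and Pham~\cite{KP} proved a dichotomy for arbitrary partial orders.

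For branching time, Bodirsky, Bradley-Williams, Pinsker and Pongr\'acz~\cite{BBPP} took the first step by determining the model-complete cores. The complexity classification remained open. It is an instance of the Bodirsky--Pinsker dichotomy conjecture for reducts of finitely bounded homogeneous structures (see~\cite{B}). In~\cite{BJMMS} its absence is named as the obstacle to classifying the expansions of the branching interval algebra of Ragni and W\"olfl~\cite{RW}, for which only particular tractable fragments were known (see~\cite{BGPST}).

This paper gives the classification. We prove that the CSP of every finite-signature structure definable in $(\Sp;\le)$ is in P or NP-complete (Theorem~\ref{thm:main}). For languages containing $<$ and $\perp$ we give a criterion that can be checked directly on the relations (Theorem~\ref{thm:exp}).

Our algorithms build a tree from the root downwards. They combine the free sets of~\cite{BK} with the linear equations that~\cite{BJP} uses to extend the algorithm of~\cite{ASSU}. The main work is to show that nothing else is tractable. We surround every variable with three leaves, which confine it to a short stretch of a branch. The theorem on leaves then applies to arbitrary relations and controls everything except the fate of equal variables. A partition argument shows that there are only two ways of treating those.

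Section~\ref{sec:two} fixes the language and states the classifications that we use. Section~\ref{sec:bt} presents the four tractable types, gives their algorithms, proves that the list is complete, and derives the dichotomy.

\section{Two Known Cases: Chains and Antichains}\label{sec:two}

\subsection{Constraints and Trees}

A partial order is \emph{semilinear} if any two elements have a common upper bound and the upper bounds of each element form a chain. We write $(\Sp;\le)$ for the countable existentially closed semilinear order, called $(\Sp_2;\le)$ in~\cite{BBPP}. It is dense, unbounded and binary branching, and incomparable elements have no least upper bound. Put
$$C(z,xy)\quad\Longleftrightarrow\quad x\perp y\ \wedge\ \exists u\,(x<u\wedge y<u\wedge u\perp z).$$
The structure $(\Sp;\le,C)$ is homogeneous~\cite[Proposition 3.2]{BBPP}, and hence $\omega$-categorical.

\begin{dfn}
A \emph{reduct} of a structure is a relational structure on the same domain whose relations are first-order definable in it without parameters. For a structure $\Gamma$ of finite signature, $\CSP(\Gamma)$ is the problem of deciding whether a given conjunction of atomic formulae is satisfiable in $\Gamma$.
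\end{dfn}

A relation is \emph{pp-definable} in $\Gamma$ if it can be defined from the relations of $\Gamma$ and equality by conjunction and existential quantification. Adding such a relation to $\Gamma$ changes $\CSP(\Gamma)$ only up to polynomial-time equivalence. A \emph{polymorphism} is a homomorphism from a finite power of $\Gamma$ to $\Gamma$. If $\Gamma$ is countable and $\omega$-categorical, the pp-definable relations are exactly those preserved by all polymorphisms~\cite{BN}.

We index the coordinates of a relation by a finite set $V$ of variables, so that tuples are maps $V\to\Sp$. Their orbits have a simple description.

\begin{dfn}
A \emph{tree on} a finite nonempty set $V$ is defined recursively. It consists of one of the following.
\begin{enumerate}
\item A nonempty set $X\subseteq V$ and, if $X\neq V$, a tree on $V\setminus X$. We say that the tree \emph{begins with the cap} $X$.
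\item A partition of $V$ into two nonempty sets and a tree on each of them. We say that the tree \emph{begins with the split} $\sigma$, where $\sigma\in\{0,1\}^V$ is the characteristic vector of either set.
\end{enumerate}
\end{dfn}

We picture a cap as a node labelled $X$ with at most one child, and a split as an unlabelled node with two children. A tree is \emph{injective} if all its labels are singletons.

Every map $s\colon V\to\Sp$ \emph{realizes} a unique tree. If $s(V)$ has a greatest element, the variables with that value form the first cap. Otherwise there is a unique partition of $V$ into two sets whose images have incomparable upper bounds, and this is the first split. The tree records exactly the relations $\le$ and $C$ among the values, and every tree is realized. By homogeneity, two maps lie in the same orbit of $\Aut(\Sp;\le)$ if and only if they realize the same tree. So a definable relation is a set of trees, and we write $s\in R$ both for maps and for trees.

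The restriction $s|W$ of a tree to a nonempty $W\subseteq V$ is obtained by erasing the other variables and the nodes that become superfluous. If $s$ begins with a cap $X$ that meets $W$, then $s|W$ begins with $X\cap W$. If $s$ begins with a split $\sigma$ that is not constant on $W$, then $s|W$ begins with $\sigma|W$. By homogeneity, every realization of $s|W$ extends to a realization of $s$.

\begin{dfn}
Let $s,t,q,r$ be trees on $V$.
\begin{enumerate}
\item A \emph{clan} of $s$ is the set of variables occurring at or below some node of $s$.
\item For a clan $K$ of $s$, the \emph{graft} $s[K\leftarrow t]$ is obtained by replacing the subtree of $s$ on $K$ with $t|K$. We also put $s[\emptyset\leftarrow t]=s$.
\item The tree $r$ \emph{refines} $q$ if it is obtained from $q$ by replacing each labelled node $X$ with a path of labelled nodes whose labels partition $X$.
\end{enumerate}
\end{dfn}

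For a map $s$, the clans are the nonempty sets of the form $\{v: s(v)\le u\}$ with $u\in\Sp$. Grafting and refinement commute with restriction. A refinement can only turn equal variables into comparable ones. In particular, an injective tree has no refinement other than itself.

\subsection{Chains and Antichains}

A maximal chain of $\Sp$ is a copy of the rationals. The following was proved in~\cite{BK}.

\begin{theorem}\label{thm:BK}
The CSP of every finite-signature reduct of $(\mathbb{Q};<)$ is in P or NP-complete.
\end{theorem}

Let $(\Lp;C)$ be the homogeneous binary branching $C$-relation on leaves. As in~\cite{BBPP}, we identify it with an antichain of $\Sp$. It realizes every tree whose labelled nodes are all leaves.

Let $H$ be a linear subspace of $\{0,1\}^k$, over the two-element field, that contains the all-ones vector. The \emph{affine formula} $\phi_H(z_1,\ldots,z_k)$ says that either all $z_i$ are equal or their tree begins with a split in $H$. An \emph{affine Horn clause} is a disjunction of disequalities $x\ne y$ and at most one affine formula. A relation on $\Lp$ is \emph{affine Horn} if it is defined by a conjunction of such clauses. The next theorem is from~\cite{BJP}; for Part (b) see Sections 3.1, 5 and 6 there. (That paper allows the last two arguments of $C$ to coincide, and shows in its Lemma~1 that the two versions of $C$ pp-define each other.)

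\begin{theorem}\label{thm:BJP}
Let $\Delta$ be a finite-signature reduct of $(\Lp;C)$.
\begin{enumerate}
\item[(a)] $\CSP(\Delta)$ is in P or NP-complete.
\item[(b)] If $C$ is a relation of $\Delta$, then $\CSP(\Delta)$ is NP-hard or every relation of $\Delta$ is affine Horn.
\end{enumerate}
\end{theorem}

Finally, let $B(x,y,z)$ be the relation
$$(x<y<z)\ \vee\ (z<y<x)\ \vee\ (x<y\wedge y\perp z)\ \vee\ (z<y\wedge y\perp x).$$
It says that the node of $y$ is an inner node of the path from $x$ to $z$. The following is Theorem~2.1 of~\cite{BBPP}.

\begin{theorem}\label{thm:cores}
For every reduct $\Gamma$ of $(\Sp;\le)$ at least one of the following holds.
\begin{enumerate}
\item $\Gamma$ is homomorphically equivalent to a reduct of $(\mathbb{Q};<)$.
\item $\Gamma$ is homomorphically equivalent to a reduct of $(\Lp;C)$.
\item The endomorphism monoid of $\Gamma$ is the closure of $\Aut(\Sp;B)$, and $\Gamma$ is existentially positively interdefinable with $(\Sp;B)$.
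\item The endomorphism monoid of $\Gamma$ is the closure of $\Aut(\Sp;\le)$.
\end{enumerate}
\end{theorem}

The closures are taken with respect to pointwise convergence. The first two cases are covered by Theorems~\ref{thm:BK} and~\ref{thm:BJP}, and the third will be seen to be hard. The fourth, in which chains and antichains interact, takes most of our work.

\section{Branching-Time Languages}\label{sec:bt}

Until Section~\ref{sec:dich}, $\Gamma$ is a finite-signature reduct of $(\Sp;\le)$ that has $<$ and $\perp$ among its relations.

\begin{dfn}
Let $R$ be a definable relation on the variables $V$. The family $\Caps(R)$ consists of $\emptyset$ and the caps with which members of $R$ begin. The set $\Splits(R)\subseteq\{0,1\}^V$ consists of the two constant vectors and the splits with which members of $R$ begin.

A \emph{derived relation} of $\Gamma$ is obtained from a relation of $\Gamma$ by identifying some coordinates (possibly none) and projecting onto a nonempty set of coordinates.
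\end{dfn}

Table~\ref{tab} lists four conditions on a relation, and four types built from them. Up to renaming of variables there are finitely many derived relations, and each condition is a finite check on a list of trees.

\begin{table}[ht]
\begin{center}
{\bf Conditions}\medskip

\begin{tabular}{lp{0.8\textwidth}}
(A) & $\Splits(R)$ is closed under addition modulo $2$.\\[2pt]
(G) & If $s,t\in R$ and $K$ is a clan of $s$, then $s[K\leftarrow t]\in R$.\\[2pt]
(W) & If $s,t\in R$ and $K$ is a clan of $s$, then $R$ contains a refinement of $s[K\leftarrow t]$.\\[2pt]
(L) & If $X\in\Caps(R)$, $t\in R$, and $m$ is a maximal element of $t(X)$, then $\{v\in X: t(v)=m\}\in\Caps(R)$.
\end{tabular}\medskip

{\bf Types}\medskip

\begin{tabular}{ll}
$\cap$ & (A), (G), and $\Caps(R)$ is closed under intersection.\\
$\cup$ & (A), (G), and $\Caps(R)$ is closed under union.\\
$\triangle$ & (A), (G), and $\Caps(R)$ is closed under symmetric difference.\\
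lex & (A), (W) and (L).
\end{tabular}
\end{center}
\caption{The tractable types.}\label{tab}
\end{table}

Condition (A) makes the search for a first split a linear problem, as in~\cite{BJP}. Condition (G) says that no choice made near the root restricts what can be done further down. Condition (W) says the same up to the breaking of ties, and (L) lets us detect the ties that cannot be broken. The four types are the branching-time counterparts of the classes \emph{mi}, \emph{min}, \emph{mx} and \emph{ll} of~\cite{BK}.

\begin{prop}\label{prop:lexcap}
If $R$ satisfies (L), then $\Caps(R)$ is closed under intersection.
\end{prop}

\begin{proof}
Let $X\in\Caps(R)$ and let $t\in R$ begin with a cap $Y$ that meets $X$. Then $t(X)$ has a greatest element, and the variables of $X$ with that value are those of $X\cap Y$.
\end{proof}

\subsection{Tractability}

Suppose that all derived relations of $\Gamma$ have a common type. We write a constraint as a pair $(Z,R)$, where $Z$ is its set of variables and $R$ is a derived relation on $Z$. Let $I$ be a set of constraints on the variables $V$. For $W\subseteq V$, the instance $I|W$ consists of the projections onto $Z\cap W$ of those constraints $(Z,R)$ for which $Z$ meets $W$. Every solution of $I$ restricts to a solution of $I|W$.

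\begin{dfn}
A \emph{move} for $I$ is one of the following.
\begin{enumerate}
\item A nonconstant $\sigma\in\{0,1\}^V$ with $\sigma|Z\in\Splits(R)$ for all $(Z,R)$ in $I$. Its \emph{parts} are $\sigma^{-1}(0)$ and $\sigma^{-1}(1)$.
\item A nonempty $X\subseteq V$ with $X\cap Z\in\Caps(R)$ for all $(Z,R)$ in $I$. Its only part is $V\setminus X$, if this set is nonempty.
\end{enumerate}
We call these \emph{split moves} and \emph{cap moves}.
\end{dfn}

The cap or split with which a solution begins is a move. So an instance without moves has no solution.

\begin{lemma}\label{lem:find}
In polynomial time one can find a move or determine that there is none. For the type lex one can also find a cap move that is minimal under inclusion, if a cap move exists.
\end{lemma}

\begin{proof}
By (A), the split moves are the nonconstant solutions of a linear system, so Gaussian elimination finds one. Identify sets with their characteristic vectors. The families $\Caps(R)$ are then all Horn, all dual Horn, or all linear; for the type lex they are Horn by Proposition~\ref{prop:lexcap}. For each $v$ we can therefore search in polynomial time for a cap move containing $v$~\cite{S}. In the Horn case unit propagation gives the least such move, and a smallest of the resulting sets is minimal.
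\end{proof}

\begin{lemma}\label{lem:glue}
Let $t$ be a tree that begins with a move for $I$ and whose restriction to each part $P$ solves $I|P$. Then $t$ solves $I$, provided that all derived relations satisfy (G), or that they all satisfy (W) and $t$ is injective.
\end{lemma}

\begin{proof}
Let $(Z,R)$ be a constraint. If $Z$ lies within a part $P$, it is a constraint of $I|P$, and so it holds. Otherwise, by the definition of a move, some $s\in R$ begins with the same cap or split as $t|Z$. For each part $P$ that meets $Z$, the set $P\cap Z$ is a clan of $s$, and $t|(P\cap Z)$ extends to a member of $R$. Graft these members onto $s$, one after the other. Under (G) the result is $t|Z$, and it belongs to $R$.

Under (W) we pass to a refinement in $R$ after each graft. A refinement does not alter an initial split, a singleton cap, or an injective subtree. So if $t$ is injective, the result is again $t|Z$.
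\end{proof}

\begin{lemma}\label{lem:forced}
Suppose that all derived relations satisfy (L), and let $X$ be a minimal cap move for $I$. Then every solution of $I$ is constant on $X$.
\end{lemma}

\begin{proof}
Let $t$ be a solution, $m$ a maximal element of $t(X)$, and $Y=\{v\in X:t(v)=m\}$. Let $(Z,R)$ be a constraint such that $Z$ meets $Y$. Then $m$ is a maximal element of $t(X\cap Z)$, so $Y\cap Z\in\Caps(R)$ by (L). Hence $Y$ is a cap move, and $Y=X$ by minimality.
\end{proof}

\begin{theorem}\label{thm:P}
If all derived relations of $\Gamma$ have a common type, then $\CSP(\Gamma)$ is in P.
\end{theorem}

\begin{proof}
For the types $\cap$, $\cup$ and $\triangle$, find a move and solve $I|P$ recursively for each part $P$. Reject if there is no move or if a recursive call rejects. Otherwise Lemma~\ref{lem:glue} gives a solution. The calls correspond to nodes of a tree on $V$, so there are fewer than $2|V|$ of them.

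For the type lex we use a procedure that either rejects, returns an injective solution, or returns two distinct variables that are equal in every solution. It takes a split move if there is one, and otherwise a minimal cap move $X$. If neither exists, it rejects. If $|X|\ge2$, it returns two variables of $X$, which is correct by Lemma~\ref{lem:forced}.

In the remaining cases the move is a split or a singleton cap, and the procedure calls itself on the parts. A rejection or a pair returned for a part is also correct for $I$. If every part has an injective solution, Lemma~\ref{lem:glue} gives one for $I$.

Whenever the outermost call returns a pair, we identify the two variables and start again. This happens fewer than $|V|$ times.
\end{proof}

\subsection{Completeness of the List}

Throughout this subsection we assume that $\CSP(\Gamma)$ is not NP-hard, and ``pp-definable'' refers to $\Gamma$. We shall show that all pp-definable relations have a common type. We first obtain (A) and (W). We then show that (G) or (L) holds throughout, and finally we examine the caps.

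Call a relation an \emph{antichain relation} if the entries of each of its tuples are pairwise incomparable.

\begin{lemma}\label{lem:anti}
Every pp-definable antichain relation $\Phi$ satisfies (A) and (G).
\end{lemma}

\begin{proof}
The relation $C$ is a pp-definable antichain relation. Take a solution $s$ of an instance of $\CSP(\Sp;C,\Phi)$, and choose pairwise incomparable points $s'(v)<s(v)$. On any set of variables whose $s$-values are pairwise incomparable, $s'$ realizes the same tree as $s$. So $s'$ is also a solution, and its tree is realized in $\Lp$. Hence $(\Sp;C,\Phi)$ and its restriction to $\Lp$ have the same CSP, which is not NP-hard. By Theorem~\ref{thm:BJP}(b), the restriction of $\Phi$ to $\Lp$ is affine Horn.

We may assume that $\Phi$ is nonempty. Its members are injective, and a clause containing a disequality between distinct variables holds for every injective tuple. The remaining clauses amount to a list of pairs $(Z,H)$. Here $Z$ is a set of at least two variables, and $H$ is a subspace of $\{0,1\}^Z$ containing the constant vectors. A tree $s$ with pairwise incomparable variables belongs to $\Phi$ if and only if, for each pair, $s|Z$ begins with a split in $H$.

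Let $s,t\in\Phi$ and let $K$ be a clan of $s$. If $Z\subseteq K$, then $s[K\leftarrow t]$ restricts to $t|Z$. Otherwise its restriction to $Z$ begins with the same split as $s|Z$. This proves (G).

For (A), let $s$ and $t$ begin with the splits $\sigma$ and $\tau$, and suppose that $\sigma+\tau$ is not constant. Let $r$ begin with $\sigma+\tau$ and agree with $s$ on each side. For each pair $(Z,H)$, the vectors $\sigma|Z$ and $\tau|Z$ lie in $H$, and hence so does their sum. If the sum is not constant, $r|Z$ begins with it. Otherwise $r|Z=s|Z$. So $r\in\Phi$. The remaining cases of (A) hold because $\Splits(\Phi)$ contains the constant vectors and is closed under complementation.
\end{proof}

To apply this lemma to an arbitrary relation, we record the position of each variable by leaves.

\begin{dfn}
Fix a linear order on $V$. For each $v\in V$ take three new variables $a_v,b_v,c_v$, the \emph{markers} of $v$, and let $M$ be the set of all markers. Put
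$$\beta\quad=\quad\bigwedge_{v\in V}\,(a_v<v\ \wedge\ b_v<v\ \wedge\ c_v\perp v).$$
For a tree $s$ on $V$ we define a tree $s^+$ on $V\cup M$. Each labelled node $X=\{v_1,\ldots,v_n\}$, listed in order, is replaced by a path $P_X$. Read downwards, $P_X$ consists of
\begin{itemize}
\item $n$ unlabelled nodes carrying the leaves $c_{v_1},\ldots,c_{v_n}$,
\item the node $X$, and
\item $2n$ unlabelled nodes carrying the leaves $a_{v_1},\ldots,a_{v_n},b_{v_1},\ldots,b_{v_n}$.
\end{itemize}
The former child of $X$ is attached to the last of these nodes. If $X$ had no child, that node is replaced by its leaf $b_{v_n}$. We write $\widehat{s}=s^+|M$.
\end{dfn}

The tree $s^+$ satisfies $\beta$, and the variables of $\widehat{s}$ are pairwise incomparable.

\begin{lemma}\label{lem:markers}
Let $s,t,q$ be trees on $V$.
\begin{enumerate}
\item[(a)] If $K$ is a clan of $s$, then the set $\widehat{K}$ of markers of its variables is a clan of $\widehat{s}$, and $\widehat{s[K\leftarrow t]}=\widehat{s}\,[\widehat{K}\leftarrow\widehat{t}\,]$.
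\item[(b)] If a tree $r$ on $V\cup M$ satisfies $\beta$ and $r|M=\widehat{q}$, then $r|V$ refines $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For Part (a), the construction replaces nodes one at a time, so the subtree of $s^+$ on $K\cup\widehat{K}$ is $(s|K)^+$. Since the order on $V$ is fixed, we also have $t^+|(K\cup\widehat{K})=(t|K)^+$. The claim follows by restricting to $M$.

For Part (b), let $v$ belong to the label $X$ of $q$. In $r$, the variable $v$ lies above $a_v$ and $b_v$. So it lies above their lowest common ancestor, which is the node carrying $a_v$. As $v$ is not above $c_v$, it lies below the lowest common ancestor of $a_v$ and $c_v$, which is the node carrying $c_v$. Both nodes belong to $P_X$. Thus $r$ is obtained from $\widehat{q}$ by inserting the variables of each $X$ along the path $P_X$. Erasing the markers leaves $q$, with each $X$ replaced by a path of labels that partition $X$.
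\end{proof}

\begin{prop}\label{prop:AW}
Every pp-definable relation satisfies (A) and (W).
\end{prop}

\begin{proof}
Let $R$ be a pp-definable relation on $V$. Let $\Phi$ be the relation on $M$ defined by
$$\exists V\,(R\wedge\beta)\ \wedge\ \bigwedge_{m\neq m'\in M} m\perp m'.$$
It is a pp-definable antichain relation, and $\widehat{s}\in\Phi$ for all $s\in R$.

Let $s,t\in R$, let $K$ be a clan of $s$, and put $q=s[K\leftarrow t]$. By Lemmas~\ref{lem:anti} and~\ref{lem:markers}(a) we have $\widehat{q}\in\Phi$. So some tree $r$ on $V\cup M$ satisfies $R\wedge\beta$ and restricts to $\widehat{q}$. By Lemma~\ref{lem:markers}(b), $r|V$ is a refinement of $q$ in $R$. This proves (W).

Now let $s,t\in R$ begin with splits $\sigma,\tau$ whose sum is not constant. Then $\widehat{s}$ begins with the split that gives the three markers of $v$ the bit $\sigma(v)$, and similarly for $\widehat{t}$. By Lemma~\ref{lem:anti}, some member of $\Phi$ begins with the split that gives them the bit $\sigma(v)+\tau(v)$. Extend this member to a tree $r$ satisfying $R\wedge\beta$. Each $v$ lies above $a_v$ and below the lowest common ancestor of $a_v$ and $c_v$, so it lies on the same side as its markers. Hence $r|V$ begins with $\sigma+\tau$. This proves (A).
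\end{proof}

It remains to understand how the refinements in (W) break ties. We first obtain them all from a single operation. Fix a point $u\in\Sp$.

\begin{lemma}\label{lem:f}
$\Gamma$ has a binary polymorphism $f$ with the following property. For all finite $V$ and all $s,t\colon V\to\Sp$, the tree of $f(s,t)$ refines $s[K\leftarrow t]$, where $K=\{v: s(v)\le u\}$.
\end{lemma}

\begin{proof}
For a finite $P\subseteq\Sp^2$, let $R_P$ consist of the restrictions to $P$ of the binary polymorphisms of $\Gamma$. This relation is preserved by all polymorphisms, so it is pp-definable. It contains the two projections $\pi_1,\pi_2$. By (W), it contains a tree that refines $\pi_1[K\leftarrow\pi_2]$, where $K=\{(x,y)\in P: x\le u\}$. Call such a tree \emph{good}.

There are finitely many trees on each $P$, and restrictions of good trees are good. By K\H{o}nig's lemma we can choose compatible good trees on an increasing sequence of finite sets that exhausts $\Sp^2$. By homogeneity they are all realized by one map $f\colon\Sp^2\to\Sp$. This map agrees with a polymorphism on every finite set, so it is a polymorphism. The stated property follows by taking $P=\{(s(v),t(v)):v\in V\}$.
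\end{proof}

Consider the maps
$$\varphi_x\colon y\mapsto f(x,y)\quad(x\not\le u),\qquad\qquad
\psi_y\colon x\mapsto f(x,y)\quad(y\in\Sp),$$
where $\varphi_x$ is defined on $\Sp$ and $\psi_y$ on $\{x:x<u\}$. By Lemma~\ref{lem:f}, the range of each of these maps is a chain. They describe how $f$ breaks ties.

\begin{dfn}
A nonempty set $D\subseteq\Sp$ is \emph{rich} if every element of $D$ has two incomparable elements of $D$ below it. For $d\in D$ put $D_d=\{e\in D:e<d\}$. A map $\varphi$ from $D$ to a linear order is \emph{increasing} if $d<d'$ implies $\varphi(d)<\varphi(d')$, and \emph{decreasing} if it implies $\varphi(d)>\varphi(d')$.
\end{dfn}

The set $\Sp$ is rich, and if $D$ is rich then so is every $D_d$. Every tree can be realized in a rich set. For a cap, choose $d$ and continue in $D_d$. For a split, choose incomparable $d_0,d_1$ and continue in $D_{d_0}$ and $D_{d_1}$.

The next lemma is a case of Ramsey's theorem for trees (see~\cite{CHM}). We include the short proof.

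\begin{lemma}\label{lem:ramsey}
Every map $\varphi$ from a rich set $D$ to a linear order is constant, increasing or decreasing on some rich subset.
\end{lemma}

\begin{proof}
First observe that if a rich set $E$ is divided into finitely many classes, then one class contains a rich set. Indeed, if the first class meets every $E_e$, it is rich. Otherwise some $E_e$ is covered by the other classes, and we use induction.

We now choose rich sets $D^w$ and points $d^w\in D^w$ for all binary words $w$, starting from $D$ for the empty word. Given $D^w$, pick any $d^w\in D^w$. By the observation, there is a rich $E\subseteq D^w$ below $d^w$ on which the outcome of comparing $\varphi(e)$ with $\varphi(d^w)$ is constant. Pick incomparable $e_0,e_1\in E$ and put $D^{wi}=E_{e_i}$.

The points $d^w$ form a rich set. In it, the comparison of $\varphi(d^w)$ with the value at a lower point depends only on $w$. By the observation again, the outcome is the same throughout some rich subset $F$. If the outcome is a strict inequality, we are done. If it is equality, then $\varphi$ is constant on any $F_d$.
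\end{proof}

\begin{lemma}\label{lem:place}
Let $\varphi$ be increasing on a rich set $D$. Let $t$ be a tree on $V$ and let $v\in V$. Then $t$ has a realization in $D$ such that $\varphi(t(w))<\varphi(t(v))$ for all $w$ with $t(w)\not\ge t(v)$.
\end{lemma}

\begin{proof}
We use induction on $t$, for all rich sets $D$ at once. If $t$ begins with a cap, send the cap to any $d\in D$ and realize the rest in $D_d$. This is done arbitrarily if $v$ is in the cap, and by the induction hypothesis otherwise.

Suppose that $t$ begins with a split into $A\ni v$ and $A'$. Choose incomparable $d,d'\in D$. We may assume that for each $e\in D_d$ there is $e'\in D_{d'}$ with $\varphi(e')\le\varphi(e)$. If this fails for some $e$, then $\varphi(e)$ is below all values on $D_{d'}$, and the assumption holds after exchanging $d$ and $d'$.

Realize $t|A$ in $D_d$ by the induction hypothesis. Choose $e'\in D_{d'}$ with $\varphi(e')\le\varphi(t(v))$, and realize $t|A'$ in $D_{e'}$.
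\end{proof}

\begin{prop}\label{prop:GL}
Either all pp-definable relations satisfy (G), or they all satisfy (L).
\end{prop}

\begin{proof}
\emph{Case 1: none of the maps $\varphi_x$, $\psi_y$ is increasing or decreasing on a rich set.} By Lemma~\ref{lem:ramsey}, finitely many of the $\varphi_x$ are simultaneously constant on some rich set. The same holds for finitely many of the $\psi_y$.

Let $R$ be pp-definable, let $s,t\in R$, and let $K$ be a clan of $s$. Realize $s$ so that $K=\{v:s(v)\le u\}$ and $u$ is not a value. Realize $t$ in a rich set on which all $\varphi_{s(v)}$ with $v\notin K$ are constant. Then choose a rich set below $u$ on which all $\psi_{t(v)}$ with $v\in K$ are constant, and replace $s|K$ by a realization in this set. The last step does not change the tree of $s$.

Now $f(s,t)$ belongs to $R$ and refines $s[K\leftarrow t]$. If $v,w\notin K$ and $s(v)=s(w)$, then $v$ and $w$ receive the same value, because $\varphi_{s(v)}$ is constant on the values of $t$. If $v,w\in K$ and $t(v)=t(w)$, they receive the same value, because $\psi_{t(v)}$ is constant on $s(K)$. So no tie is broken, and $s[K\leftarrow t]\in R$. This proves (G).

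\medskip
\emph{Case 2: one of these maps, call it $\theta$, is increasing or decreasing on a rich set $D$.} Let $R$ be pp-definable and let $s\in R$ begin with the cap $X$. We claim the following.
\begin{quote}
$(*)$ For every $t\in R$ with values in $D$ there is a refinement $r\in R$ of $s$ such that $r(v)=\theta(t(v))$ for all $v\in X$.
\end{quote}
Suppose that $\theta=\varphi_x$. Since $x\not\le u$, there is $x'<x$ with $x'\perp u$. Realize $s$ with the value $x$ on $X$ and all other values below $x'$. No value is $\le u$, so $r=f(s,t)$ refines $s$. Suppose instead that $\theta=\psi_y$. Realize $s$ with the value $y$ on $X$. All values of $t$ are below $u$, so $r=f(t,s)$ refines $s$. In both cases $(*)$ holds.

To verify (L), let $t\in R$, let $m$ be a maximal element of $t(X)$, and let $Y=\{v\in X:t(v)=m\}$. Fix $v\in Y$. Every $w\in X\setminus Y$ satisfies $t(w)\not\ge t(v)$.

If $\theta$ is increasing, realize $t$ in $D$ as in Lemma~\ref{lem:place}. The tuple given by $(*)$ then begins with the cap $Y$.

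If $\theta$ is decreasing, apply Lemma~\ref{lem:place} with the order on the range of $\theta$ reversed. Then $(*)$ gives $r\in R$ that is constant on $Y$ and satisfies $r(w)>r(v)$ for all $w\in X\setminus Y$. Realize the tree of $r$ in $D$ and apply $(*)$ again, with $r$ in place of $t$. Since $\theta$ is decreasing, $\theta(r(w))<\theta(r(v))$ for all $w\in X\setminus Y$. So the new tuple begins with the cap $Y$.
\end{proof}

In the second case all pp-definable relations have type lex. For the first case we need one more hard relation,
$$T(a,b,c)\quad\Longleftrightarrow\quad (a=b>c)\ \vee\ (a=c>b).$$
It is the mirror image of the relation $T_3$ of~\cite{BK}, and the reduction given there also works in $\Sp$.

\begin{lemma}\label{lem:T}
$T$ is not pp-definable.
\end{lemma}

\begin{proof}
It suffices to show that $\CSP(\Sp;T)$ is NP-hard. We reduce positive one-in-three satisfiability~\cite{S}, with three distinct variables in each clause. Take one new variable $e$. For each clause $\{x,y,z\}$ take a new variable $w$ and impose $T(e,w,z)\wedge T(w,x,y)$.

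In any solution, exactly one of $w,z$ equals $e$. If $w=e$, exactly one of $x,y$ equals $e$; if $w<e$, neither does. So exactly one of $x,y,z$ equals $e$. Conversely, given a satisfying assignment, send the true variables to $e$ and the false ones to distinct points of a chain below $e$. Let each $w$ be the larger of its $x$ and $y$.
\end{proof}

\begin{prop}\label{prop:caps}
Suppose that all pp-definable relations satisfy (G). Then the families $\Caps(R)$, for $R$ pp-definable, are all closed under intersection, all closed under union, or all closed under symmetric difference.
\end{prop}

\begin{proof}
Let $Q(a,b,c)$ be the intersection of the finitely many pp-definable ternary relations that contain $T$. It is pp-definable, so $Q\neq T$. Every member of $Q$ is a chain, because $Q$ is contained in the relation $\exists z\,(z<a\wedge z<b\wedge z<c)$. The chains that begin with the cap $\{a,b\}$ or $\{a,c\}$ belong to $T$. Hence some member of $Q$ begins with a cap
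$$J\ \in\ \big\{\{a\},\ \{b\},\ \{c\},\ \{b,c\},\ \{a,b,c\}\big\}.$$

Let $R$ be a pp-definable relation on $V$, and let $s,s'\in R$ begin with the caps $X,X'$. Put
$$V_a=X\cap X',\qquad V_b=X\setminus X',\qquad V_c=X'\setminus X,\qquad N=V\setminus(X\cup X').$$
Let $Q'(a,b,c)$ say that some member of $R$ takes the value $a$ on $V_a$, the value $b$ on $V_b$, the value $c$ on $V_c$, and values strictly below each of $a,b,c$ on $N$. This relation is pp-definable.

By (G), the tree $s[V\setminus X\leftarrow s']$ belongs to $R$. It begins with the cap $X$, followed by the cap $V_c$ if $V_c\ne\emptyset$. So $Q'$ contains a triple with $a=b>c$. (If $V_c$ is empty, choose $c$ between the top value and the values on $N$.) Symmetrically, $Q'$ contains a triple with $a=c>b$. Hence $T\subseteq Q'$, and so $Q\subseteq Q'$.

Therefore $Q'$ contains a triple that begins with the cap $J$. Its witness in $R$ shows that $\bigcup_{j\in J}V_j\in\Caps(R)$. For $J=\{a\}$, $\{a,b,c\}$ and $\{b,c\}$ this gives closure under intersection, union and symmetric difference, respectively. For $J=\{b\}$ or $\{c\}$ it gives closure under set difference, and hence under intersection, as $X\cap X'=X\setminus(X\setminus X')$. The set $J$ does not depend on $R$.
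\end{proof}

\subsection{The Dichotomy}\label{sec:dich}

The CSP of every finite-signature reduct of $(\Sp;\le)$ is in NP, since one can guess a tree on the variables and check each constraint. Derived relations are pp-definable. So Theorem~\ref{thm:P} and Propositions~\ref{prop:AW}, \ref{prop:GL} and~\ref{prop:caps} give the following.

\begin{theorem}\label{thm:exp}
Let $\Gamma$ be a finite-signature reduct of $(\Sp;\le)$ with $<$ and $\perp$ among its relations. If all derived relations of $\Gamma$ have a common type among $\cap$, $\cup$, $\triangle$ and lex, then $\CSP(\Gamma)$ is in P. Otherwise it is NP-complete.
\end{theorem}

\noindent{\em Example:\/} Every relation with at most two variables has type $\cap$, so Hirsch's theorem is a special case. The relation $R^{\uparrow}$ of the introduction consists of the chains that begin with $\{y\}$, $\{z\}$ or $\{y,z\}$. It also has type $\cap$, and so $\CSP(\Sp;<,\perp,R^{\uparrow})$ is in P.

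The relation $R^{\downarrow}$ contains the chains $y>x>z$ and $z>x>y$. Grafting the second onto the clan $\{x,z\}$ of the first gives $y>z>x$, which is injective and not in $R^{\downarrow}$. So (W) fails, hence so does (G), and $\CSP(\Sp;<,\perp,R^{\downarrow})$ is NP-complete.
\medskip

We now drop the assumption that $<$ and $\perp$ are present. The smallest pp-definable relation containing a given tuple consists of the images of that tuple under the endomorphisms. Hence, in cases 3 and 4 of Theorem~\ref{thm:cores}, every orbit of tuples under the group named there is pp-definable.

\begin{lemma}\label{lem:B}
In case 3 of Theorem~\ref{thm:cores}, $\CSP(\Gamma)$ is NP-hard.
\end{lemma}

\begin{proof}
Let $O$ be the orbit under $\Aut(\Sp;B)$ of a triple $x<y<z$. Then $O$ is pp-definable in $\Gamma$ and $O\subseteq B$. Moreover, $O$ has an existential positive definition in $(\Sp;B)$.

Take the tree formed by $x<y<z$, by witnesses for this definition, and by a new leaf $w$ below $x$. Redraw it with $w$ as the root, suppressing the former root if it is unlabelled. The result is again a tree, with the same equalities and the same instances of $B$. In it $x>y>z$. So $O$ contains the chains of both orientations.

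We reduce the NP-complete problem Betweenness~\cite{O}. Its input is a set of triples $(x,y,z)$, and it asks for a linear order in which each $y$ lies between its $x$ and $z$. Impose $O(x,y,z)$ for each triple. Take two new variables $p,q$ and impose $O(p,x,q)$ for each old variable $x$. A suitable linear order yields a solution on a chain. Conversely, a solution puts all old variables on the path from $p$ to $q$. Ordering them along this path, with ties broken arbitrarily, solves the given instance.
\end{proof}

\begin{theorem}\label{thm:main}
For every finite-signature reduct $\Gamma$ of $(\Sp;\le)$, the problem $\CSP(\Gamma)$ is in P or NP-complete.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:cores}. Homomorphically equivalent structures have the same CSP, so cases 1 and 2 follow from Theorems~\ref{thm:BK} and~\ref{thm:BJP}(a). Case 3 is Lemma~\ref{lem:B}. In case 4, each of $<$ and $\perp$ is an orbit of $\Aut(\Sp;\le)$ and is therefore pp-definable. Add them to $\Gamma$ and apply Theorem~\ref{thm:exp}.
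\end{proof}

We close with the transfer to intervals anticipated in~\cite{BJMMS}. An \emph{interval} is a pair $I=(I^-,I^+)$ of points of $\Sp$ with $I^->I^+$; recall that time runs downwards. A $k$-ary relation $R$ on intervals is \emph{definable} if the corresponding $2k$-ary relation $R^\flat$ on endpoints is first-order definable in $(\Sp;\le)$. The basic relations of the branching interval algebra~\cite{RW} are definable. Two of them are \emph{meets}, given by $I^+=J^-$, and \emph{unrelated}, given by $I^-\perp J^-$.

\begin{corol}
Let $\Delta$ be a structure on the intervals with finitely many definable relations $R_1,\ldots,R_n$, including \emph{meets} and \emph{unrelated}. Then $\CSP(\Delta)$ is polynomial-time equivalent to $\CSP(\Sp;<,\perp,R_1^\flat,\ldots,R_n^\flat)$. In particular it is in P or NP-complete, according to the criterion of Theorem~\ref{thm:exp}.
\end{corol}

\begin{proof}
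For one direction, replace each interval variable by its two endpoints. For the other, represent a point $p$ by an interval $I_p$ with $I_p^-=p$. Two intervals start at the same point if and only if some interval meets both. So the statement $J=(p,q)$ is pp-definable in $\Delta$: it says that $J$ starts at the same point as $I_p$ and meets $I_q$. Now $p>q$ holds if and only if such a $J$ exists, and $p\perp q$ holds if and only if $I_p$ and $I_q$ are unrelated. Each $R_i^\flat$ is expressed by applying $R_i$ to intervals $J$ of this kind.
\end{proof}

\end{document}
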